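\documentclass[oneside,11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exmp}[thm]{Example}

\newcommand{\neb}{\mathcal N}
\newcommand{\W}{\mathcal W}
\newcommand{\B}{\mathcal B}
\newcommand{\A}{\mathcal A}
\newcommand{\Z}{\mathbb Z}
\newcommand{\dist}{\textup{\textsf{d}}}
\newcommand{\gate}{\mathfrak g}
\DeclareMathOperator{\CAT}{CAT}

\begin{document}

\title[Relative cocompactness beyond relative hyperbolicity]
{Relative cocompactness of cubulations\\ beyond relative hyperbolicity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hruska--Wise proved that a relatively hyperbolic group acts relatively cocompactly on the cube complex dual to finitely many orbits of walls arising from finitely generated relatively quasiconvex subgroups. We remove both the hyperbolicity and the finite generation from this theorem.

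Let $G$ act on a locally finite coarse median graph, cocompactly relative to a family of uniformly gated cusps. We prove that $G$ acts relatively cocompactly on the dual of every invariant system of walls with uniformly quasiconvex halfspaces. The rank of the graph may be infinite, and nothing is assumed about stabilizers. We also characterize cocompactness of a metrically proper action on a dual cube complex by a condition on triples of points.
\end{abstract}

\maketitle

{\tiny \tableofcontents}

\section{Introduction}

Sageev's construction \cite{Sageev95} turns an invariant system of walls into an action on a $\CAT(0)$ cube complex. The usefulness of this action depends on the size of the complex, which can be far larger than the group that acts on it. Three families of parallel lines in the plane already produce an action of $\Z^2$ on a $3$--dimensional grid.

Sageev showed that the action is cocompact when the group is hyperbolic and the walls are quasiconvex \cite{Sageev97}. Hruska--Wise extended this to relatively hyperbolic groups by showing that any failure of cocompactness is confined to subcomplexes associated with the peripheral subgroups \cite[Thm~7.10]{HW14}. Their theorem has become a standard step in cubulating such groups. Its conclusion does not mention negative curvature, and one can ask how much of its hypothesis is needed.

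\subsection{The goal of this paper}
We show that relative cocompactness passes to the dual cube complex from any locally finite space that has a coarse median compatible with its walls and cusps. We use the following form of \cite[Def~1.2]{HW14}.

\begin{defn}[Relative cocompactness]
\label{def:RelCocompact}
Let $G$ act on a graph or cube complex $X$, and let $\B$ be a $G$--invariant family of subcomplexes, called \emph{cusps}. The action is \emph{cocompact relative to $\B$} if there is a nonempty finite subcomplex $K$ such that:
\begin{enumerate}
\item $X=GK\cup\bigcup_{B\in\B}B$, and
\item $B\cap B'\subseteq GK$ for distinct members $B,B'$ of $\B$.
\end{enumerate}
\end{defn}

Coarse medians, quasiconvex sets and gated sets are reviewed in Section~\ref{sec:Review}. Horoballs in hyperbolic graphs are uniformly gated, and so are convex subcomplexes of $\CAT(0)$ cube complexes. We write $C_r(B)$ for the convex subcomplex of the dual cube complex formed by the cubes whose halfspaces all come within distance $r$ of $B$.

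\begin{thm}[Relative cocompactness in coarse median graphs]
\label{thm:Main}
Let $X$ be a connected, locally finite graph with a coarse median. Let $G$ act on $X$ cocompactly relative to a family $\B$ of uniformly gated subgraphs. Let $\W$ be a $G$--invariant wallspace structure on the vertex set of $X$ whose halfspaces are uniformly quasiconvex.

Then for all sufficiently large $r$, the action of $G$ on the dual cube complex $C(X,\W)$ is cocompact relative to the family $\{C_r(B)\}_{B\in\B}$.
\end{thm}

The action on $X$ need not be proper and need not preserve the median. The valence and the rank of $X$ may both be unbounded in the cusps. The stabilizer of a wall need not be finitely generated, and need not act cocompactly on that wall.

Taking $X$ to be the cusped space of a relatively hyperbolic group gives the following, which is stated in full as Theorem~\ref{thm:RelHyp}.

\begin{thm}[Finite generation is unnecessary]
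\label{thm:RelHypIntro}
Let $G$ be finitely generated and hyperbolic relative to $\mathbb P$. Let $H_1,\dots,H_k$ be arbitrary relatively quasiconvex subgroups, each with a chosen $H_i$--wall. Then all three conclusions of \textup{\cite[Thm~7.10]{HW14}} hold. In particular, $G$ acts relatively cocompactly on the dual cube complex.
\end{thm}

Finite generation of the $H_i$ is omitted from the summary in the introduction of \cite{HW14}, but it is a hypothesis of the theorem proved there. It is used to show that transverse walls are close to each other \cite[Lem~2.8]{HW14}, and that assertion fails without it. For instance, let $\phi$ be the exponent sum of $a$ in the free group $F(a,b)$. The $\ker\phi$--wall separating $\{\phi\ge0\}$ from $\{\phi<0\}$ is transverse to the wall of every edge of the Cayley tree.

Theorem~\ref{thm:Main} reaches well beyond relatively hyperbolic groups. With $\B=\varnothing$, it extends Sageev's theorem to all coarse median groups. It applies to the direct product of a relatively hyperbolic group with any coarse median group, where the cusps run parallel to one another along unbounded sets. It also accounts for every action on a locally finite $\CAT(0)$ cube complex that is cocompact relative to convex subcomplexes, even in infinite dimension, since the $1$--skeleton can then serve as $X$.

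When there are no cusps and the action on the dual is metrically proper, the median hypothesis is necessary on the group itself. Moreover, it can be tested on triples.

\begin{thm}[Three point criterion]
\label{thm:ThreePoint}
Let $G$ be a finitely generated group with a $G$--invariant wallspace structure. Suppose $G$ acts metrically properly on the dual cube complex $C$. The following are equivalent:
\begin{enumerate}
\item $G$ acts cocompactly on $C$.
\item There exists $R$ such that for all $x,y,z\in G$, some ball of radius $R$ meets every halfspace that contains at least two of $x,y,z$.
\item The Cayley graph of $G$ has a coarse median for which the halfspaces are uniformly quasiconvex.
\end{enumerate}
\end{thm}

We do not assume here that $C$ is finite dimensional. Example~\ref{ex:Improper} shows that properness cannot be dropped. We do not obtain a corresponding criterion on triples in the presence of cusps.

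\subsection{Survey of known results}
Sageev's proof, which draws on \cite{GMRS98} and was clarified by Niblo--Reeves \cite{NR03}, first bounds the dimension of the dual and then finds a point near the walls of each maximal cube. We follow that outline. The first step was abstracted as bounded packing in \cite{HW09}, whose results on relatively hyperbolic groups underlie \cite{HW14}. Haulmark--Manning recently gave another route to these cube complexes by way of the boundary \cite{HM26}.

The closest work outside the relatively hyperbolic setting is that of Haettel--Hoda--Petyt \cite{HHP23}. Building on Chepoi--Dragan--Vax\`es \cite{CDV17}, they prove a coarse Helly theorem for hierarchically quasiconvex subsets of hierarchically hyperbolic spaces. This gives bounded packing and cocompactness of dual cube complexes; see also Hagen--Petyt \cite{HP22}. In a different direction, Tran proved bounded packing for Morse subgroups of arbitrary finitely generated groups \cite{Tran19}. For finite dimensional cube complexes, Theorem~\ref{thm:ThreePoint} is related to the fact that an approximate median subalgebra is at bounded distance from a genuine one \cite{Fio24}.

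The approach of \cite{HHP23} relies on a Helly constant that is independent of the number of sets. We have no such constant in the cusps of $X$, and we use the Helly property only for boundedly many sets. In its place we show that a large family of pairwise transverse walls produces the corner of a large cube, and that such a corner is tied to a single cusp. Coarse medians are due to Bowditch \cite{Bow13}. Large coarse cubes were used to detect rank, and were related to bounded geometry, by Niblo--Wright--Zhang \cite{NWZ19,NWZ21}.

\section{Review of wallspaces and coarse medians}
\label{sec:Review}

Subsets of a graph are sets of vertices, $\dist$ is the path metric, and $\neb_r(A)$ is the closed $r$--neighborhood of $A$.

\subsection{Wallspaces}
We follow \cite[Sec~2--3]{HW14}. A \emph{wall} of a set $X$ is a pair of \emph{halfspaces} $\{U,V\}$ with $U\cup V=X$. The halfspaces may overlap. The wall \emph{crosses} a subset that meets both $U$ and $V$. A \emph{wallspace} structure is a family $\W$ of walls such that each finite set is crossed by only finitely many of them. Walls may be repeated unless they are partitions. We discard walls with an empty halfspace, as these do not affect the dual. Two walls are \emph{transverse} if each halfspace of one meets each halfspace of the other.

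A $0$--cube of the \emph{dual cube complex} $C=C(X,\W)$ is a choice of one halfspace from each wall, such that the chosen halfspaces pairwise intersect and each point lies in all but finitely many of them. Two $0$--cubes are adjacent if they differ on exactly one wall, and cubes are filled in wherever their $1$--skeleta appear.

The \emph{halfspaces of a cube} $c$ are those chosen by some $0$--cube of $c$. An $n$--cube has $n$ \emph{independent} walls, both of whose halfspaces occur. Halfspaces of $c$ belonging to different walls intersect. In particular, the independent walls are pairwise transverse.

For a nonempty set $Z\subseteq X$, let $C(Z)$ be the union of the cubes whose halfspaces all meet $Z$. This is a convex subcomplex, isomorphic to the dual of the family of walls crossing $Z$ \cite[Rem~3.22, Lem~3.24]{HW14}. It is finite if $Z$ is finite. In a graph we set $C_r(Z)=C(\neb_r(Z))$.

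\begin{lem}
\label{lem:Maximal}
Let $c$ be a maximal cube of $C(Z)$. Each halfspace of $c$ either contains $Z$ or contains a halfspace of an independent wall of $c$.
\end{lem}

\begin{proof}
By \cite[Lem~3.16]{HW14}, the independent walls form a maximal pairwise transverse family among the walls crossing $Z$. Let $U$ be a halfspace of $c$ whose wall $\{U,V\}$ is not independent. If $V$ misses $Z$, then $Z\subseteq U$. Otherwise $\{U,V\}$ is not transverse to some independent wall. Since $U$ meets both halfspaces of that wall, $V$ misses one of them, and that one lies in $U$.
\end{proof}

\subsection{Coarse medians}
A \emph{median algebra} is, up to isomorphism, a subset of a power of $\{0,1\}$ that is closed under coordinatewise majority. These algebras are also defined by finitely many identities. A finite median algebra is the $0$--skeleton of a finite $\CAT(0)$ cube complex. Its convex sets have the Helly property: pairwise intersecting convex sets have a common point. A point is separated from a convex set by exactly the walls that separate it from its \emph{gate}, the nearest point of that set. See \cite{Rol98} for these facts.

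\begin{defn}[Coarse median]
A \emph{coarse median} on a connected graph $X$ is a symmetric ternary operation $\mu$ on vertices with $\mu(x,x,y)=x$, such that for some $\alpha\ge1$ and some function $h$:
\begin{enumerate}
\item[(C1)] $\mu$ is $\alpha$--Lipschitz in each variable.
\item[(C2)] For each set $Y$ of at most $n$ vertices, there are a finite median algebra $\Pi$, a map $y\mapsto\bar y$ from $Y$ to $\Pi$, and a map $\sigma\colon\Pi\to X$. Here $\dist(\sigma\bar y,y)\le h(n)$, and $\sigma$ commutes with medians up to an error $h(n)$.
\end{enumerate}
A nonempty set $A$ is \emph{$\kappa$--quasiconvex} if $\mu(a,a',x)\in\neb_\kappa(A)$ for all $a,a'\in A$ and $x\in X$. A set $B$ is \emph{$\kappa$--gated} if there is a map $\gate_B\colon X\to B$ with
\[
   \dist\bigl(\mu(x,\gate_B(x),b),\ \gate_B(x)\bigr)\le\kappa
   \qquad\text{for all $x\in X$ and $b\in B$.}
\]
\end{defn}

This agrees with the definition of a coarse median in \cite{Bow13} after a bounded change in $\mu$. All constants below may depend on $\alpha$ and $h$. By (C1), the $r$--neighborhood of a $\kappa$--quasiconvex set is $(\kappa+2\alpha r)$--quasiconvex.

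A \emph{word} is a formal expression built from variables using $\mu$. The following well-known principle, of the kind used in \cite{Zei16,NWZ19}, reduces our estimates to computations in $\{0,1\}$.

\begin{lem}[Transfer]
\label{lem:Transfer}
Let $s_0,t_0,\dots,s_q,t_q$ be words. Suppose that in $\{0,1\}$ the equations $s_i=t_i$ for $i\ge1$ imply $s_0=t_0$. There is a constant $c$, depending only on the words, such that for all values of the variables in $X$,
\[
   \dist(s_0,t_0)\le c\,\bigl(1+\max\nolimits_{i\ge1}\dist(s_i,t_i)\bigr).
\]
\end{lem}

\begin{proof}
The implication holds in every median algebra, and in particular in the one presented by the variables and the relations $s_i=t_i$. Thus $s_0$ is converted into $t_0$ by finitely many moves. Each move replaces a subword using either a median axiom or one of the relations. The axioms hold in $X$ up to bounded error, by (C1) and (C2). Applying (C1) to each move gives the estimate.
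\end{proof}

We need two particular words. For a list $F=(z_1,\dots,z_n)$, define
\[
   \pi_{(z_1)}(x)=z_1,\qquad
   \pi_F(x)=\mu\bigl(\pi_{(z_1,\dots,z_{n-1})}(x),\,z_n,\,x\bigr).
\]
In $\{0,1\}$, this is the common value of the $z_i$ if they agree, and is $x$ otherwise. In a finite median algebra, it is the gate of $x$ in the convex hull of $F$. If $F$ lies within $\delta$ of a $\kappa$--quasiconvex set $A\subseteq X$, then by induction $\dist(\pi_F(x),A)$ is bounded in terms of $n,\kappa,\delta$.

Next, let $(p_{jl})_{j,l\in J}$ be a symmetric array indexed by a finite ordered set, with rows $F_j$. Let $y_J$ be the result of applying the maps $\pi_{F_j}$ to $x$ in order. In $\{0,1\}$, any two constant rows have the same value, since they share an entry. Therefore:
\begin{equation}
\label{eq:y}
   \text{$y_J$ equals the value of a constant row if there is one, and $y_J=x$ otherwise.}
\end{equation}
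In particular, $\pi_{F_j}(y_J)=y_J$ is an identity for each $j\in J$.

\begin{lem}[Finite Helly]
\label{lem:Helly}
Let $A_1,\dots,A_n$ be $\kappa$--quasiconvex sets that are pairwise within distance $\delta$. Some vertex lies within $R(n,\kappa,\delta)$ of all of them.
\end{lem}

\begin{proof}
Choose $p_{jl}=p_{lj}$ within $\delta$ of both $A_j$ and $A_l$, and choose any $x$. By Lemma~\ref{lem:Transfer}, $y_J$ is boundedly close to $\pi_{F_j}(y_J)$, and hence to $A_j$.
\end{proof}

\begin{lem}[Intersections]
\label{lem:Intersections}
Let $A,A'$ be $\kappa$--quasiconvex with $\dist(A,A')\le\delta$. Let $\rho\ge\kappa+\alpha\delta$ and $Q=\neb_\rho(A)\cap\neb_\rho(A')$. A vertex within $s$ of both $A$ and $A'$ is within $2\alpha s$ of $Q$. Consequently $Q$ is $2\alpha(\kappa+2\alpha\rho)$--quasiconvex.
\end{lem}

\begin{proof}
Let $z$ be within $s$ of $a\in A$ and $a'\in A'$. Choose $o\in A$ within $\delta$ of $A'$. Then $\mu(a,a',o)$ lies in $Q$, and is within $2\alpha s$ of $\mu(z,z,o)=z$. Finally, the median of two points of $Q$ with any third point is within $\kappa+2\alpha\rho$ of both $A$ and $A'$.
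\end{proof}

\begin{lem}[Gates]
\label{lem:Gates}
Let $B$ be $\kappa$--gated, and let $E$ and $A$ be $\kappa$--quasiconvex.
\begin{enumerate}
\item $\gate_B(E)$ and $B$ are quasiconvex, with a constant depending only on $\kappa$.
\item If $A$ is within $\delta$ of both $B$ and a vertex $e$, then $\dist(\gate_B(e),A)\le2\kappa+2\alpha\delta$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Let $e,e'\in E$ have gates $p,p'$, and let $y=\mu(p,p',x)$. Put $e''=\mu(e,e',y)$, and let $q$ be the gate of a point of $E$ within $\kappa$ of $e''$. Up to bounded error,
\[
   \mu(e'',q,p)=q=\mu(e'',q,p'),\qquad \mu(e,p,q)=p,\qquad \mu(e',p',q)=p'.
\]
In $\{0,1\}$ these equations imply $q=y$. Indeed, suppose $q\ne y$. By symmetry we may assume $p=y$. Then $e''=q$, so $e=e'=q$, which contradicts $\mu(e,p,q)=p$. Thus $y$ is boundedly close to $q\in\gate_B(E)$. The assertion about $B$ follows by taking $E=X$, since $\gate_B$ moves points of $B$ by at most $\kappa$.

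(2) Choose $b\in B$ within $\delta$ of $A$. The point $\mu(e,\gate_B(e),b)$ is within $\kappa$ of $\gate_B(e)$, and within $\kappa+2\alpha\delta$ of $A$.
\end{proof}

\section{Packing relative to cusps}
\label{sec:Packing}

In this section $X$, $G$ and $\B$ are as in Theorem~\ref{thm:Main}, and constants may depend on these data. Our goal is Theorem~\ref{thm:Packing}, which says that a large family of pairwise intersecting quasiconvex sets singles out a cusp.

Let $K$ be as in Definition~\ref{def:RelCocompact}, and let $T$ be the vertex set of $GK$. The \emph{depth} of a vertex is its distance from $T$. A vertex outside $T$ lies in exactly one cusp, and this cusp contains all the edges at that vertex. Hence each component of $X-T$ lies in a unique cusp. Since $X$ is locally finite and $T$ has finitely many orbits, there is an upper bound $\beta(s)$ on the cardinality of a ball of radius $s$ centered in $T$.

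An indexed family of subsets is \emph{$\nu$--sparse} if every ball of radius $s$ meets at most $\nu(s)$ members, for each $s$. It is \emph{$\nu$--sparse along $T$} if this holds for balls centered in $T$.

\subsection{Corners}

\begin{lem}[Many sets $\Longrightarrow$ Large corner]
\label{lem:Corner}
For each $m\ge2$ and $\kappa$ there exists $\lambda$ with the following property. For all $L$ and $\nu$, there exists $N$ such that any $\nu$--sparse family of more than $N$ pairwise intersecting $\kappa$--quasiconvex sets has $m$ members $A_1,\dots,A_m$, and there are vertices $a,a_1,\dots,a_m,b$, satisfying for all $i\ne j$:
\begin{enumerate}
\item $\dist\bigl(\mu(a,b,a_i),a_i\bigr)\le\lambda$ and $\dist\bigl(\mu(a,a_i,a_j),a\bigr)\le\lambda$,
\item $\dist(a,a_i)\ge L$,
\item $a$ and $a_i$ lie within $\lambda$ of $A_j$.
\end{enumerate}
\end{lem}

We emphasize that $\lambda$ does not depend on $L$.

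\begin{proof}
Let $k=4m$. In this proof $O(1)$ denotes a bound depending only on $m$ and $\kappa$. Take $n$ members $A_1,\dots,A_n$ of the family. Fix a vertex $x$ and vertices $p_{jl}=p_{lj}\in A_j\cap A_l$. Each set $J$ of indices then determines a vertex $y_J$, as in \eqref{eq:y}.

Let $L_1$ be a large number, to be specified. For each $J$, at most $\nu(L_1)$ members come within $L_1$ of $y_J$. When $n$ is large we have $\nu(L_1)\binom{n}{k-1}<\binom nk$. Hence there is a set $I$ of $k$ indices such that
\[
   \dist(y_{I-\{i\}},A_i)>L_1\qquad\text{for every $i\in I$.}
\]

Apply (C2) to $\{x\}\cup\{p_{jl}\mid j,l\in I\}$, obtaining $\Pi$ and $\sigma$. We may assume that $\Pi$ is generated by the image of this set, so that it has at most $w=2^{k^2+1}$ walls. Let $\bar y_i\in\Pi$ be the value of the word $y_{I-\{i\}}$. Then $\sigma\bar y_i$ is within $O(1)$ of $y_{I-\{i\}}$.

Let $H_j\subseteq\Pi$ be the convex hull of the row $\bar F_j=(\bar p_{jl})_{l\in I}$. The $H_j$ pairwise intersect, and $\bar y_i\in H_j$ for $j\ne i$. Each $z\in H_j$ satisfies $z=\pi_{\bar F_j}(z)$, so $\sigma(H_j)$ lies within $O(1)$ of $A_j$.

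A geodesic in $\Pi$ from $\bar y_i$ to its gate in $H_i$ has at most $w$ edges. One of these edges therefore has endpoints $f,f'$ with $\dist(\sigma f,\sigma f')\ge(L_1-O(1))/w$. The wall dual to this edge bounds a halfspace $D_i\subseteq\Pi$ that contains $\bar y_i$ and misses $H_i$. If $z\in D_i$ and $z'\notin D_i$, then $\mu(f,f',\cdot)$ maps $\{z,z'\}$ onto $\{f,f'\}$. Thus $\dist(\sigma f,\sigma f')\le\alpha\,\dist(\sigma z,\sigma z')+O(1)$. We choose $L_1$ large enough that
\begin{equation}
\label{eq:Long}
   \dist(\sigma z,\sigma z')\ge L\qquad\text{whenever $z\in D_i$ and $z'\notin D_i$.}
\end{equation}

\textit{Claim:} There is a set $I'\subseteq I$ of $m$ indices whose halfspaces $D_i$ have a common point $\bar b$.

This is clear if $\bar x\in D_i$ for $m$ indices. Otherwise $\bar x\notin D_i$ for at least $3m$ indices. For each of these, apply \eqref{eq:y} to the homomorphism $\Pi\to\{0,1\}$ determined by $D_i$. We obtain $j(i)\in I-\{i\}$ such that $\bar p_{j(i)l}\in D_i$ for all $l\in I-\{i\}$. A finite directed graph with all out-degrees at most one is $3$--colorable. So among these indices there is a set $I'$ of size $m$ with $j(i)\notin I'$ for all $i\in I'$. For $i,i'\in I'$, we then have $\bar p_{j(i)j(i')}\in D_i\cap D_{i'}$. The Helly property of $\Pi$ proves the claim.

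Renumber so that $I'=\{1,\dots,m\}$. Let $\bar a$ be the gate of $\bar b$ in $\bigcap_{j\in I'}H_j$, and let $\bar a_i$ be its gate in $\bigcap_{j\in I'-\{i\}}H_j$. Let $S_j$ be the set of walls separating $\bar b$ from $H_j$. By the Helly property, the walls separating $\bar b$ from $\bar a$ form the set $\bigcup_{j\in I'}S_j$. Likewise those separating $\bar b$ from $\bar a_i$ form $\bigcup_{j\in I'-\{i\}}S_j$.

It follows that $\mu(\bar a,\bar b,\bar a_i)=\bar a_i$, and that the walls separating $\bar a$ from $\bar a_i$ are those lying in $S_i$ and in no other $S_j$. These sets of walls are disjoint for different $i$, so $\mu(\bar a,\bar a_i,\bar a_j)=\bar a$. The $i$th set contains the wall bounding $D_i$, because $D_i$ contains $\bar b$, misses $H_i$, and meets every other $H_j$. The images of $\bar a,\bar a_i,\bar b$ under $\sigma$ now satisfy (1) and (3) with $\lambda=O(1)$, and they satisfy (2) by \eqref{eq:Long}.
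\end{proof}

\begin{lem}[Many directions $\Longrightarrow$ Large ball]
\label{lem:Star}
For each $c$ there exists $\rho$ with the following property. Suppose $u,u_1,\dots,u_n$ satisfy $\dist(u,u_i)\ge\rho$ and $\dist\bigl(\mu(u,u_i,u_j),u\bigr)\le c$ for $i\ne j$. Then the ball of radius $\rho+\alpha$ about $u$ contains at least $n$ vertices.
\end{lem}

\begin{proof}
As $v$ runs along a path from $u$ to $u_i$, the point $\mu(u,u_i,v)$ moves from $u$ to $u_i$ in steps of size at most $\alpha$. Choose $y_i=\mu(u,u_i,v_i)$ with $\rho\le\dist(u,y_i)\le\rho+\alpha$. In $\{0,1\}$, the equations $y_i=y_j$ and $\mu(u,u_i,u_j)=u$ imply $y_i=u$. By Lemma~\ref{lem:Transfer}, the $y_i$ are therefore distinct once $\rho$ is large in terms of $c$.
\end{proof}

Lemma~\ref{lem:Star} does not apply directly to the corner given by Lemma~\ref{lem:Corner}, since the error $\lambda$ grows with $m$. The next proof removes this dependence by a pigeonhole argument, and then slides the improved corner into each set $A_j$.

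\begin{prop}[Crowding occurs in a single cusp]
\label{prop:Deep}
For all $\kappa,t,q,\nu$ there exists $N$ with the following property. For any $\nu$--sparse family of more than $N$ pairwise intersecting $\kappa$--quasiconvex sets, there is a cusp $B$ such that at least $q$ members contain a vertex of $B$ of depth greater than $t$.
\end{prop}

\begin{proof}
\textit{Step 1: Choosing the corner.} Given variables $a,a_i,a_j,y,y',z,z'$, write
\[
   \pi_i=\mu(a,a_i,\cdot),\qquad s_{ij}=\mu(a,a_i,a_j),\qquad
   \theta=\mu\bigl(y,y',\mu(z,z',\cdot)\bigr).
\]
The following implications hold in $\{0,1\}$:
\begin{align}
   \mu(a,s_{ij},z)=\mu(a,s_{ij},z')
   &\ \Longrightarrow\ \mu(\theta a,\theta a_i,\theta a_j)=\theta a, \label{eq:Star}\\
   \pi_iy=a,\quad \pi_iy'=a_i,\quad \theta a=\theta a_i
   &\ \Longrightarrow\ \pi_iz=\pi_iz'. \label{eq:Far}
\end{align}
The hypothesis of \eqref{eq:Star} says that $a=s_{ij}$ or $z=z'$. In either case $\theta s_{ij}=\theta a$, and $\theta$ commutes with $\mu$. Implication \eqref{eq:Far} is trivial if $a=a_i$. Otherwise $\pi_i$ is the identity, so $y\ne y'$, and then $\theta a=\theta a_i$ forces $z=z'$.

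Let $c_0$ and $c_1$ be the constants that Lemma~\ref{lem:Transfer} provides for \eqref{eq:Star} and \eqref{eq:Far}. Let $\rho$ be given by Lemma~\ref{lem:Star} for $c=c_0$. Set $t'=t+\kappa+\alpha^2$, and choose $m\ge\max\{q,2\}$ with
\[
   m-1>\beta(t'+\rho+\alpha).
\]
Apply Lemma~\ref{lem:Corner}, with a value of $L$ that is specified in Step~3. This determines $N$.

If $a$ has depth greater than $t+\lambda$, then the ball of radius $\lambda$ about $a$ lies in one cusp at depth greater than $t$. This ball meets each $A_j$, so we are done. We therefore assume that $a$ has depth at most $t+\lambda$.

\textit{Step 2: Paths of good pairs.} We show that there is a constant $\lambda'$, depending only on $m,\kappa,\lambda$, with the following property. Call a pair $(y,y')$ \emph{$j$--good} if
\[
   \dist(\pi_iy,a)\le\lambda'\quad\text{and}\quad\dist(\pi_iy',a_i)\le\lambda'
   \qquad\text{for all $i\ne j$.}
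\]
Then for each $j$ there is a sequence of $j$--good pairs from $(a,b)$ to a pair in $A_j\times A_j$, in which each step moves one coordinate by at most $\alpha$.

Choose $w\in A_j$ within $\lambda$ of $a$. The list $F=(a_i)_{i\ne j}$ lies within $\lambda$ of $A_j$, so we can choose $w'\in A_j$ boundedly close to $\pi_F(b)$. For $i\ne j$, the equation $\pi_ib=a_i$ implies $\pi_i(\pi_F(b))=a_i$ in $\{0,1\}$. Hence both $\pi_ib$ and $\pi_iw'$ are boundedly close to $a_i$.

First move $y$ along a geodesic from $a$ to $w$, keeping $y'=b$. Then move $y'=\mu(b,w',v)$ from $b$ to $w'$, by letting $v$ run along a path from $b$ to $w'$. Throughout, $\dist(\pi_iy,a)\le\alpha\lambda$. Moreover $\pi_iy'$ remains boundedly close to $a_i$, since $\pi_ib=\pi_iw'=a_i$ implies $\pi_i\mu(b,w',v)=a_i$ in $\{0,1\}$.

\textit{Step 3: Choosing $z$ and $z'$.} Fix $\Lambda>c_1(1+\max\{\lambda',\rho\})$. We will find $z,z'$ such that for all $i\ne j$,
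\begin{equation}
\label{eq:Pigeon}
   \mu(a,s_{ij},z)=\mu(a,s_{ij},z')\qquad\text{and}\qquad
   \dist(\pi_iz,\pi_iz')\ge\Lambda.
\end{equation}

Given vertices of the form $e_i=\pi_i(v_i)$ for $1\le i\le m$, put $e=\pi_{(e_1,\dots,e_m)}(b)$. In $\{0,1\}$, the equations underlying Lemma~\ref{lem:Corner}(1) imply $\pi_ie=e_i$. Indeed, this is trivial if $a_i=a$. Otherwise $b=a_i$, and $e_l=a_l=a$ for $l\ne i$, whence $e=e_i$. Thus in $X$ we have $\dist(\pi_ie,e_i)\le\lambda''$, where $\lambda''$ depends only on $m$ and $\lambda$.

Since $\dist(a,s_{ij})\le\lambda$, every point $\mu(a,s_{ij},z)$ lies within $\alpha\lambda$ of $a$. As $z$ varies over $X$, the array $\bigl(\mu(a,s_{ij},z)\bigr)_{i\ne j}$ therefore takes at most
\[
   M=\beta(t+\lambda+\alpha\lambda)^{m^2}
\]
values. Set $L=M(\Lambda+2\lambda''+\alpha)$. The image under $\pi_i$ of a path from $a$ to $a_i$ moves from $a$ to $a_i$ in steps of size at most $\alpha$. It thus contains vertices $e_i^0,\dots,e_i^M$ at pairwise distance at least $\Lambda+2\lambda''$. Form the corresponding vertices $e^0,\dots,e^M$ as in the previous paragraph. Two of them determine the same array, and we take these as $z$ and $z'$. This establishes \eqref{eq:Pigeon}.

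\textit{Step 4: Sliding into $A_j$.} Let $(y,y')$ be $j$--good, and let $u(y,y')=\theta a$. By \eqref{eq:Star} and \eqref{eq:Pigeon}, the median of $\theta a,\theta a_i,\theta a_l$ is within $c_0$ of $\theta a$ whenever $i\ne l$. By \eqref{eq:Far} and the choice of $\Lambda$, we have $\dist(\theta a,\theta a_i)\ge\rho$ for $i\ne j$. Lemma~\ref{lem:Star} shows that the ball of radius $\rho+\alpha$ about $u(y,y')$ has at least $m-1$ vertices. By the choice of $m$, the depth of $u(y,y')$ exceeds $t'$.

Along the sequence from Step~2, the point $u(y,y')$ moves in steps of size at most $\alpha^2$. It therefore stays in one component of $X-T$. It begins at $u(a,b)$, which is independent of $j$, and it ends within $\kappa$ of $A_j$. Hence every $A_j$ contains a vertex of depth greater than $t$ in the cusp that contains $u(a,b)$.
\end{proof}

\subsection{The packing theorem}
Families of walls will only be known to be sparse along $T$. We use gates to control them inside the cusps.

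\begin{lem}[Gates are shallow]
\label{lem:Shallow}
There exists $t_0$ such that $\gate_B(x)$ has depth at most $t_0$ whenever $B$ is a cusp and $x\notin B-T$.
\end{lem}

\begin{proof}
Let $p=\gate_B(x)$, and assume $p\notin T$. Apply $\mu(x,p,\cdot)$ to a path from $x$ to $p$, and join consecutive image points by geodesics. The resulting path starts outside $B-T$ and ends inside it, so it contains a vertex $b\in B\cap T$. This vertex is within $\alpha$ of some $y=\mu(x,p,v)$. Since $\mu(x,p,y)=y$ is an identity in $\{0,1\}$, the vertex $b$ is boundedly close to $\mu(x,p,b)$. The latter is boundedly close to $p$, by the definition of a gate.
\end{proof}

\begin{thm}[Relative packing]
\label{thm:Packing}
Let $\A$ be a family of pairwise intersecting $\kappa$--quasiconvex sets that is $\nu$--sparse along $T$.
\begin{enumerate}
\item Suppose each member of $\A$ is within $\delta$ of a $\kappa$--quasiconvex set $Z\subseteq\neb_t(T)$. Then $|\A|$ is bounded in terms of $\kappa,\nu,t,\delta$.
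\item There exists $N_2=N_2(\kappa,\nu)$ such that if $|\A|>N_2$, then some cusp meets every $\kappa$--quasiconvex set that meets all members of $\A$.
\end{enumerate}
\end{thm}

\begin{proof}
(1) By Lemmas \ref{lem:Helly} and~\ref{lem:Intersections}, there exists $\rho=\rho(\kappa,\delta)$ such that the sets $\neb_\rho(A)\cap\neb_\rho(Z)$, for $A\in\A$, pairwise intersect and are uniformly quasiconvex. They lie at depth at most $t+\rho$. A ball of radius $s$ meeting one of them has its center at depth at most $s+t+\rho$. It therefore meets at most $\nu(2s+t+2\rho)$ of them. Apply Proposition~\ref{prop:Deep} with $q=1$ and depth $t+\rho$.

(2) Suppose that each cusp $B$ is disjoint from some $\kappa$--quasiconvex set $E_B$ that meets all members of $\A$. The set $Z_B=\gate_B(E_B)$ is uniformly quasiconvex by Lemma~\ref{lem:Gates}(1), and lies at depth at most $t_0$ by Lemma~\ref{lem:Shallow}. By Lemma~\ref{lem:Gates}(2), each member of $\A$ that meets $B$ is uniformly close to $Z_B$. Part~(1) now gives a number $N_1=N_1(\kappa,\nu)$ such that each cusp meets at most $N_1$ members of $\A$.

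A ball of radius $s$ either lies in a single cusp, or lies in a ball of radius $2s$ centered in $T$. Thus $\A$ is $\nu'$--sparse, where $\nu'(s)=\max\{N_1,\nu(2s)\}$. Proposition~\ref{prop:Deep} with $t=0$ and $q=N_1+1$ then bounds $|\A|$.
\end{proof}

\section{Relative cocompactness}

\subsection{The structure of the dual}
Assume the hypotheses of Theorem~\ref{thm:Main}. A cube is \emph{$R$--central} if some ball of radius $R$ centered in $T$ meets all of its halfspaces.

\begin{prop}
\label{prop:Structure}
\mbox{}
\begin{enumerate}
\item There exists $r_0$ such that each cube is $r_0$--central or lies in $C_{r_0}(B)$ for some cusp $B$.
\item For each $r$ there exists $R$ such that, for distinct cusps $B,B'$, every cube of $C_r(B)\cap C_r(B')$ is $R$--central.
\end{enumerate}
\end{prop}

\begin{proof}
Let the halfspaces be $\kappa$--quasiconvex. Since $X$ is connected, the two halfspaces of a wall are within distance $1$. Hence any two halfspaces of a cube are within distance $1$. Choose $\rho\ge\kappa+\alpha$ at least as large as the constant $R(4,\kappa,1)$ of Lemma~\ref{lem:Helly}. The \emph{carrier} of a wall $W=\{U,V\}$ is
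\[
   A_W=\neb_\rho(U)\cap\neb_\rho(V).
\]
The carriers are uniformly quasiconvex by Lemma~\ref{lem:Intersections}. If $A_W$ meets a ball of radius $s$, then $W$ crosses the concentric ball of radius $s+\rho$. Each ball is finite and $T$ has finitely many orbits, so the carriers are $\nu$--sparse along $T$ for some $\nu$.

By the choice of $\rho$, the carriers of the independent walls of a cube pairwise intersect. Likewise, they all meet $\neb_\rho(U)$ for each halfspace $U$ of that cube. Let $\kappa'$ be a quasiconvexity constant for the carriers and for the sets $\neb_\rho(U)$. Let $N_2=N_2(\kappa',\nu)$ be given by Theorem~\ref{thm:Packing}(2).

(1) Suppose $c$ lies in a cube $c'$ of dimension greater than $N_2$. Apply Theorem~\ref{thm:Packing}(2) to the carriers of the independent walls of $c'$. We obtain a cusp $B$ that meets $\neb_\rho(U)$ for every halfspace $U$ of $c'$. Thus $c\subseteq C_\rho(B)$.

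Otherwise $c$ lies in a maximal cube $c'$ of dimension at most $N_2$. Lemma~\ref{lem:Helly} gives a vertex $x$ uniformly close to both halfspaces of each independent wall of $c'$. By Lemma~\ref{lem:Maximal} with $Z=X$, the vertex $x$ is equally close to all halfspaces of $c'$. Either $x\in T$ or $x$ lies in a cusp, and (1) follows.

(2) All bounds in this part depend on $r$, but not on $B$ or $B'$. Let $c$ be a cube of $C_r(B)\cap C_r(B')$. By Lemma~\ref{lem:Gates}(2), there exists $r'$ such that every halfspace of $c$ meets
\[
   Z=\neb_{r'}\bigl(\gate_B(B')\bigr).
\]
Thus $c\subseteq C(Z)$. The set $Z$ is uniformly quasiconvex by Lemma~\ref{lem:Gates}(1). It has bounded depth by Lemma~\ref{lem:Shallow}, since $B'$ misses $B-T$.

If a wall crosses $Z$, then its carrier is boundedly close to $Z$, by Lemmas \ref{lem:Helly} and~\ref{lem:Intersections}. Theorem~\ref{thm:Packing}(1) therefore bounds the dimension of $C(Z)$. Let $c'$ be a maximal cube of $C(Z)$ containing $c$. Lemma~\ref{lem:Helly} gives a vertex $x$ boundedly close to $Z$ and to both halfspaces of each independent wall of $c'$. Then $x$ has bounded depth, and by Lemma~\ref{lem:Maximal} it is boundedly close to every halfspace of $c'$.
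\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Main}]
Let $r\ge r_0$, and let $R\ge r_0$ be as in Proposition~\ref{prop:Structure}(2). The subcomplex $K'=C_R(K)$ is finite, and $GK'$ contains every $R$--central cube. The two parts of Proposition~\ref{prop:Structure} now give the two conditions of Definition~\ref{def:RelCocompact}. Finally, $gC_r(B)=C_r(gB)$ for all $g\in G$.
\end{proof}

\subsection{Application towards relatively hyperbolic groups}
Let $G$ be finitely generated and hyperbolic relative to a finite collection $\mathbb P$ of infinite subgroups. Each $P\in\mathbb P$ is finitely generated \cite{Osin06}. Fix a word metric $\dist_G$ whose generating set contains generators of each $P$. In this subsection, neighborhoods of subsets of $G$ are taken with respect to $\dist_G$.

The \emph{frontier} of $U\subseteq G$ consists of the elements of $U$ adjacent to $G-U$. An \emph{$H$--wall} is a wall $\{U,V\}$ of $G$ that is preserved by $H$, and such that $U\cap V$ and the frontiers of $U$ and $V$ lie in finitely many $H$--orbits. The translates of finitely many such walls form a wallspace \cite[Def~2.10--2.11]{HW14}.

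For a peripheral coset $Y=gP$, three subcomplexes of the dual are considered in \cite{HW14}. One is $C_r(Y)$. The second, $C_{r*}(Y)$, consists of the cubes whose halfspaces all have infinite intersection with $\neb_r(Y)$. The third, $C_*(Y)$, consists of the cubes each of whose halfspaces has infinite intersection with some neighborhood of $Y$.

\begin{thm}
\label{thm:RelHyp}
Let $H_1,\dots,H_k$ be relatively quasiconvex subgroups of $G$, not necessarily finitely generated. Choose an $H_i$--wall for each $i$, and let $C$ be the dual cube complex. There exists $r_0$ such that for all $r\ge r_0$, the action of $G$ on $C$ is cocompact relative to each of the families
\[
   \{C_r(Y)\},\qquad\{C_{r*}(Y)\},\qquad\{C_*(Y)\},
\]
where $Y$ ranges over the peripheral cosets.
\end{thm}

Let $X$ be the cusped graph of Groves--Manning \cite{GM08}. It is obtained from the Cayley graph by attaching a horoball $B_Y$ to each peripheral coset $Y$. The vertex set of $B_Y$ is $Y\times\{0,1,2,\dots\}$, with $(g,0)=g$. Vertical edges join $(g,n)$ to $(g,n+1)$. Horizontal edges join $(g,n)$ to $(g',n)$ when $g,g'$ are distinct and within $2^n$ in the Cayley graph of $Y$. Let $p\colon X\to G$ be the projection $(g,n)\mapsto g$.

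The graph $X$ is locally finite and hyperbolic, and its horoballs are uniformly geodesically quasiconvex \cite[Thm~3.25, Lem~3.26]{GM08}. Centers of triangles give a coarse median on $X$ \cite{Bow13}. By thinness of triangles, a geodesically quasiconvex set is quasiconvex for this median, and is gated by nearest point projection. The action of $G$ is cocompact relative to the horoballs, with $T=G$.

\begin{lem}
\label{lem:Extend}
Let $H$ be relatively quasiconvex, and let $U$ be a halfspace of an $H$--wall. For all sufficiently large $s$, the set $\widehat U=p^{-1}(\neb_s(U))$ is geodesically quasiconvex in $X$.
\end{lem}

\begin{proof}
We may assume $U\ne G$. By relative quasiconvexity, there exists $\kappa_0$ such that each element of $G$ on a geodesic of $X$ between points of $H$ lies in $\neb_{\kappa_0}(H)$; see \cite{Hru10} or \cite[Def~6.4]{HW14}. A subgroup of index at most two in $H$ preserves $U$. Hence $\neb_{\kappa_0}(H)\subseteq\neb_s(U)$ for all large $s\ge1$.

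By \cite[Lem~3.10]{GM08}, a geodesic in a horoball is within Hausdorff distance $4$ of a path made of at most two vertical segments and a horizontal segment of length at most $3$. So a geodesic between points of $H$ stays uniformly close to the vertical rays over the elements of $G$ that it visits. These rays lie in $\widehat U$. The frontier $F$ of $\neb_s(U)$ lies within $s$ of the frontier of $U$, and hence within a bounded distance of $H$. By hyperbolicity, geodesics between points of $F$ also stay boundedly close to $\widehat U$.

Consider an edge joining $(g,n)\in\widehat U$ to $(g',n)\notin\widehat U$. If $n=0$, then $g\in F$. If $n>0$, then a geodesic from $g$ to $g'$ in their peripheral coset contains some $f\in F$, and $(g,n)$ is within $1$ of $(f,n)$.

Now consider a geodesic with endpoints in $\widehat U$. Each of its excursions out of $\widehat U$ begins and ends within $1$ of the vertical rays over two points $f,f'\in F$. By thinness of quadrilaterals, the excursion stays boundedly close to the union of these two rays and a geodesic from $f$ to $f'$. It thus stays boundedly close to $\widehat U$.
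\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:RelHyp}]
There are finitely many orbits of halfspaces, so one value $s\ge1$ works for all of them in Lemma~\ref{lem:Extend}. The pairs $\{\widehat U,\widehat V\}$ are walls of $X$, and none is a partition. If such a wall crosses a finite set $S$, then $\{U,V\}$ crosses $\neb_s(p(S))$. We thus have a wallspace on $X$ that satisfies the hypotheses of Theorem~\ref{thm:Main}.

Note that $U\subseteq\widehat U$, and that $x\in\widehat U$ whenever $p(x)\in U$. Hence each cube of $C$ determines a cube in the dual of $X$, by replacing each halfspace $U$ with $\widehat U$. Since $X$ is locally finite and each horoball is attached along its coset, we also have:
\begin{itemize}
\item[($\dagger$)] For each $R$ there exists $R'$ such that, if $\widehat U$ is within $R$ of an element $g\in G$ or of a horoball $B_Y$, then $\dist_G(U,g)\le R'$ or $\dist_G(U,Y)\le R'$, respectively.
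\end{itemize}

Call a cube of $C$ \emph{$R$--central} if all its halfspaces meet some $\dist_G$--ball of radius $R$. For each $R$, these cubes lie in the translates of a finite subcomplex. By Proposition~\ref{prop:Structure} and ($\dagger$), there exists $r_1$ such that every cube of $C$ is $r_1$--central or lies in some $C_{r_1}(Y)$. For the same reason, for each $r$ the cubes in $C_r(Y)\cap C_r(Y')$ with $Y\ne Y'$ are uniformly central. It remains to compare the three kinds of peripheral subcomplex.

\textit{Claim 1:} There exists $r_0\ge r_1$ such that the cubes of $C_{r_1}(Y)$ not lying in $C_{r_0*}(Y)$ are uniformly central.

Let $U,U'$ be halfspaces of a cube $c\subseteq C_{r_1}(Y)$, and choose $y\in U$ within $1$ of $U'$. The nearest point $\gate_{B_Y}(y)$ lies in $Y$. By Lemma~\ref{lem:Gates}(2) and ($\dagger$), it is within $\dist_G$--distance $r_0$ of both $U$ and $U'$, for some uniform $r_0\ge r_1$. Thus every halfspace of $c$ comes within $2r_0$ of $U\cap\neb_{r_0}(Y)$.

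It now suffices to bound the diameter of $U\cap\neb_{r_0}(Y)$ whenever this set is finite and nonempty. Since $\neb_{r_0}(Y)$ is infinite and connected, such a set contains a frontier point $g$ of $U$. There are finitely many orbits of pairs $(g,Y)$ with $\dist_G(g,Y)\le r_0$. Each $g$ lies in the frontier of only finitely many halfspaces. So only finitely many diameters occur, and the claim follows.

\textit{Claim 2:} There exists $r_2$ such that $C_*(Y)\subseteq C_{r_2}(Y)$ for all $Y$.

Suppose $U\cap\neb_r(Y)$ is infinite for some $r$. Then $U$ contains pairs of points whose nearest points in $B_Y$ are arbitrarily far apart. By hyperbolicity, the geodesic joining such a pair passes within a distance of $B_Y$ that is independent of $r$. Since $\widehat U$ is uniformly quasiconvex, the claim follows from ($\dagger$).

For $r\ge r_0$ we now have
\[
   C_{r_0*}(Y)\subseteq C_{r*}(Y)\subseteq C_r(Y)
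   \qquad\text{and}\qquad
   C_{r_0*}(Y)\subseteq C_*(Y)\subseteq C_{r_2}(Y).
\]
By Claim~1, each of the three families covers $C$ apart from uniformly central cubes. By the right-hand inclusions, distinct members of each family intersect only in uniformly central cubes.
\end{proof}

\section{Cocompactness in the presence of a proper action}

We now prove Theorem~\ref{thm:ThreePoint}. Let $v_1$ be a $0$--cube of $C$ whose halfspaces all contain the identity, and put $v_g=gv_1$. The map $g\mapsto v_g$ is Lipschitz. Metric properness means that a bound on $\dist_C(v_g,v_{g'})$ gives a bound on $\dist_G(g,g')$. Let $m$ denote the median operation on $C^0$, which is $1$--Lipschitz in each variable.

\begin{proof}[Proof of Theorem~\ref{thm:ThreePoint}]
$(3)\Rightarrow(1)$. Apply Theorem~\ref{thm:Main} to the Cayley graph, with $\B=\varnothing$.

$(1)\Rightarrow(2)$. The action is proper and cocompact, so $C$ is locally finite. For a $0$--cube $v$, let $\mathcal H(v)$ be the set of halfspaces chosen by $v$ or by one of its neighbors. These are nonempty, and all but finitely many contain the identity. Hence some ball meets them all. By cocompactness, its radius $R$ can be taken independent of $v$.

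Given $x,y,z\in G$, let $v=m(v_x,v_y,v_z)$. Suppose a halfspace $U$ contains $x$ and $y$. The $0$--cubes $v'$ with $U\in\mathcal H(v')$ form a convex set, namely the union of a combinatorial halfspace with the cubical neighborhood of its hyperplane. This set contains $v_x$, since choosing $U$ while keeping the other choices of $v_x$ gives halfspaces that all contain $x$. It likewise contains $v_y$, and hence contains $v$. Thus $U\in\mathcal H(v)$, and the ball associated with $v$ is as required.

$(2)\Rightarrow(3)$. Let $\mu(x,y,z)$ be the center of a ball given by (2). We choose these centers symmetrically, and with $\mu(x,x,y)=x$. Every halfspace is then $R$--quasiconvex.

Suppose $v_{\mu(x,y,z)}$ and $m(v_x,v_y,v_z)$ differ on a wall. One halfspace of that wall contains $\mu(x,y,z)$, and the other contains two of $x,y,z$. So the wall crosses the ball of radius $R$ about $\mu(x,y,z)$. It follows that
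\begin{equation}
\label{eq:Quasi}
   \dist_C\bigl(v_{\mu(x,y,z)},\,m(v_x,v_y,v_z)\bigr)\le c,
\end{equation}
where $c$ is the number of walls crossing a ball of radius $R$. By \eqref{eq:Quasi} and properness, moving one variable of $\mu$ along an edge moves its value a bounded distance. This gives (C1).

For (C2), let $\Pi$ be the free median algebra on $n$ generators, which is finite. Fix a word representing each of its elements, with each generator representing itself. Given $n$ elements of $G$, define $\sigma\colon\Pi\to G$ by evaluating these words using $\mu$. Two words that are equal in $\Pi$ take equal values in $C^0$. By repeated use of \eqref{eq:Quasi}, their values in $G$ have boundedly close images in $C$. By properness, these values are boundedly close in $G$. Hence $\sigma$ commutes with medians up to an error depending only on $n$.
\end{proof}

We close with an example showing that condition (2) does not imply cocompactness for improper actions. In particular, the coarse median in Theorem~\ref{thm:Main} cannot be replaced by the mere existence of centers for triples.

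\begin{exmp}
\label{ex:Improper}
Let $G$ be the group of permutations of $\Z$ generated by the shift and the transposition $(0\ 1)$. It acts $3$--transitively. For $n\in\Z$, let
\[
   U_n=\bigl\{\,g\in G\bigm| n\in\{g(0),g(1)\}\,\bigr\}.
\]
Since $gU_n=U_{g(n)}$, the walls $\{U_n,G\}$ form a $G$--invariant wallspace structure. They are pairwise transverse, so the dual is infinite dimensional and the action is not cocompact.

On the other hand, given $x,y,z\in G$, at most three of the sets $U_n$ contain two of these elements. Choose $w\in G$ so that these sets are among $wU_0,wU_1,wU_2$. They all meet a ball of fixed radius about $w$, and so (2) holds.
\end{exmp}

\begin{thebibliography}{GMRS98}

\bibitem[Bow13]{Bow13}
B.H. Bowditch.
\newblock Coarse median spaces and groups.
\newblock {\em Pacific J. Math.}, 261(1):53--93, 2013.

\bibitem[CDV17]{CDV17}
V.~Chepoi, F.F. Dragan, and Y.~Vax\`es.
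\newblock Core congestion is inherent in hyperbolic networks.
\newblock In {\em Proceedings of the 28th Annual ACM--SIAM Symposium on Discrete Algorithms}, pages 2264--2279, 2017.

\bibitem[Fio24]{Fio24}
E.~Fioravanti.
\newblock Coarse-median preserving automorphisms.
\newblock {\em Geom. Topol.}, 28(1):161--266, 2024.

\bibitem[GM08]{GM08}
D.~Groves and J.F. Manning.
\newblock Dehn filling in relatively hyperbolic groups.
\newblock {\em Israel J. Math.}, 168:317--429, 2008.

\bibitem[GMRS98]{GMRS98}
R.~Gitik, M.~Mitra, E.~Rips, and M.~Sageev.
\newblock Widths of subgroups.
\newblock {\em Trans. Amer. Math. Soc.}, 350(1):321--329, 1998.

\bibitem[HHP23]{HHP23}
T.~Haettel, N.~Hoda, and H.~Petyt.
\newblock Coarse injectivity, hierarchical hyperbolicity, and semihyperbolicity.
\newblock {\em Geom. Topol.}, 27(4):1587--1633, 2023.

\bibitem[HM26]{HM26}
M.~Haulmark and J.F. Manning.
\newblock From cut sets to cube complexes.
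\newblock Preprint, 2026. arXiv:2603.20424.

\bibitem[HP22]{HP22}
M.~Hagen and H.~Petyt.
\newblock Projection complexes and quasimedian maps.
\newblock {\em Algebr. Geom. Topol.}, 22(7):3277--3304, 2022.

\bibitem[Hru10]{Hru10}
G.C. Hruska.
\newblock Relative hyperbolicity and relative quasiconvexity for countable groups.
\newblock {\em Algebr. Geom. Topol.}, 10(3):1807--1856, 2010.

\bibitem[HW09]{HW09}
G.C. Hruska and D.T. Wise.
\newblock Packing subgroups in relatively hyperbolic groups.
\newblock {\em Geom. Topol.}, 13(4):1945--1988, 2009.

\bibitem[HW14]{HW14}
G.C. Hruska and D.T. Wise.
\newblock Finiteness properties of cubulated groups.
\newblock {\em Compos. Math.}, 150(3):453--506, 2014. arXiv:1209.1074.

\bibitem[NR03]{NR03}
G.A. Niblo and L.D. Reeves.
\newblock Coxeter groups act on $\CAT(0)$ cube complexes.
\newblock {\em J. Group Theory}, 6(3):399--413, 2003.

\bibitem[NWZ19]{NWZ19}
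G.A. Niblo, N.~Wright, and J.~Zhang.
\newblock A four point characterisation for coarse median spaces.
\newblock {\em Groups Geom. Dyn.}, 13(3):939--980, 2019.

\bibitem[NWZ21]{NWZ21}
G.A. Niblo, N.~Wright, and J.~Zhang.
\newblock Coarse median algebras: the intrinsic geometry of coarse median spaces and their intervals.
\newblock {\em Selecta Math. (N.S.)}, 27, 2021. arXiv:1802.02499.

\bibitem[Osi06]{Osin06}
D.V. Osin.
\newblock Relatively hyperbolic groups: Intrinsic geometry, algebraic properties, and algorithmic problems.
\newblock {\em Mem. Amer. Math. Soc.}, 179(843), 2006.

\bibitem[Rol98]{Rol98}
M.A. Roller.
\newblock Poc sets, median algebras and group actions.
\newblock Preprint, 1998.

\bibitem[Sag95]{Sageev95}
M.~Sageev.
\newblock Ends of group pairs and non-positively curved cube complexes.
\newblock {\em Proc. London Math. Soc. (3)}, 71(3):585--617, 1995.

\bibitem[Sag97]{Sageev97}
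M.~Sageev.
\newblock Codimension--$1$ subgroups and splittings of groups.
\newblock {\em J. Algebra}, 189(2):377--389, 1997.

\bibitem[Tra19]{Tran19}
H.C. Tran.
\newblock On strongly quasiconvex subgroups.
\newblock {\em Geom. Topol.}, 23(3):1173--1235, 2019.

\bibitem[Zei16]{Zei16}
R.~Zeidler.
\newblock Coarse median structures and homomorphisms from Kazhdan groups.
\newblock {\em Geom. Dedicata}, 180:49--68, 2016.

\end{thebibliography}

\end{document}
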